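\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\eop}{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}
\title{On the residual order of $a\pmod p$ modulo $4$:\\
a short proof of the Chinen--Murata theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a\geq3$ be square free. Chinen and Murata showed that the primes $p$ for which the order of $a\pmod p$ is congruent to $l$ modulo $4$ have density $1/3$ for $l=0,2$ and, under the Generalized Riemann Hypothesis and for $a\equiv1\pmod4$, density $1/6$ for $l=1,3$. We give a short proof. For almost all $p\leq x$, the order modulo $4$ can be read from the Frobenius element in a single finite Galois group, and an explicit permutation of this group exchanges the values $1$ and $3$. No inclusion--exclusion and no series for the odd densities are needed. The proof covers all odd square free $a\geq 3$ and gives smaller error terms than the original one.
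\end{abstract}

\section{Introduction}
Fix an integer $a\geq2$. For a prime $p\nmid a$, let $D_a(p)$ be the order and $I_a(p)$ the index of the subgroup of $(\Z/p\Z)^\times$ generated by $a$, so that
\begin{equation}\label{eq:DI}
D_a(p)I_a(p)=p-1.
\end{equation}
Artin's conjecture on primitive roots concerns the primes with $I_a(p)=1$. Hooley \cite{Ho} found their density under the Generalized Riemann Hypothesis (GRH), and Lenstra \cite{Le} allowed other conditions on the index, together with congruence conditions on $p$. For the order, the natural sets to study are
$$Q_a(x;k,l)=\bigl\{p\leq x\ ;\ p\nmid a,\ D_a(p)\equiv l\pmod k\bigr\}.$$
The class $l=0$ can be treated without any hypothesis, as in the work of Hasse \cite{Ha} and Odoni \cite{Od}. Chinen and Murata \cite{CM} went beyond this class and treated all four classes modulo $4$.

The purpose of this paper is a simple proof of their two theorems, in the following slightly stronger form.

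\begin{thm}\label{th:uncond}
Let $a\geq3$ be square free. Then for $l=0,2$,
$$\sharp Q_a(x;4,l)=\frac13\li x+O\left(\frac{x}{(\log x)^{8/7}}\right).$$
\end{thm}

\begin{thm}\label{th:cond}
Let $a\geq3$ be square free and odd, and assume GRH. Then for $l=1,3$,
$$\sharp Q_a(x;4,l)=\frac16\li x+O\left(\frac{x\log\log x}{\log^2x}\right).$$
\end{thm}

Here $\li x=\int_2^x dt/\log t$. In \cite{CM} both error terms are $O(x/(\log x\log\log x))$, and the second theorem is stated for $a\equiv1\pmod4$. We put $\zeta_n=\exp(2\pi i/n)$ and use only the following part of the hypothesis made there.

\begin{hyp}[GRH]\label{hyp}
For every $M\geq1$, the Dedekind zeta function of $\Q(\zeta_{4M},a^{1/M})$ satisfies the Riemann Hypothesis.
\end{hyp}

\noindent(Recent preprints, see \cite{Li} and its references, announce proofs of the Riemann Hypothesis for all Dedekind zeta functions. We do not rely on them.)

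The proof in \cite{CM} obtains an asymptotic formula for the primes with each given index in suitable progressions, adds these up, and compares two fourfold series. The simplest earlier proof known to us is Moree's \cite{Mo1}; see also his survey \cite{Mo2}. He too separates the primes according to their index and applies inclusion--exclusion, but he then regroups the terms by means of the convolution of the M\"obius function with a character modulo $4$. Both papers use a version of Hooley's theorem which is uniform in the index, and the general formula for the degrees of Kummer fields. Moree's error term for $l=1,3$ is $O(x/(\log x)^{3/2})$. These methods also evaluate the two odd densities when they are unequal \cite{MC,Mo1}, which we do not attempt. In particular, the value $1/6$ for $a\equiv3\pmod4$ is known.

We never count the primes with a given index. If $I_a(p)$ divides $M$, then $D_a(p)$ modulo $4$ is a function of the Frobenius element $\sigma$ of $p$ in $\Q(\zeta_{4M},a^{1/M})$, and one $M\leq x^{1/8}$ serves for almost all $p\leq x$. The values $1$ and $3$ of this function are exchanged by $\sigma\mapsto\sigma^{-1}$ on one half of the Galois group, and by a translation on the other half. Hence they are equally frequent, and we do not even need to know the order of the group. Apart from textbook facts, we quote only the effective Chebotarev theorem and the Brun--Titchmarsh inequality.

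Several ingredients are borrowed. The coordinates on the Galois group are standard (see \cite{LMS}), and so is the approximation of a condition on the index by a condition in a finite extension \cite{Ho,Le,JP}. Section 3 is Hasse's argument written in these coordinates; sharper unconditional error terms are due to Wiertelak (see \cite[Theorem 1]{Mo1}). Proposition \ref{th:tail} is Hooley's estimate, with prime powers in place of primes. Finally, the two cases of Proposition \ref{th:sym} have forerunners in \cite[Proposition 4.8]{CM}, where individual terms of the two series are matched by cubing an automorphism or by disjointness from $\Q(\zeta_8)$, and the same division into cases occurs in \cite{Mo1}. What we add is to let the symmetry act on the whole Galois group, which makes the series unnecessary.

Section 2 sets up the Galois group. Theorems \ref{th:uncond} and \ref{th:cond} are proved in Sections 3 and 4, and Section 5 displays the symmetry in a small case.

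\section{Preliminaries}
From now on $a\geq3$ is square free, $p$ and $q$ are primes with $p\nmid a$, and $x$ is large. Implied constants depend at most on $a$. Roots of $a$ are taken real and positive.

For $M\geq1$ put
$$L_M=\Q(\zeta_{4M},a^{1/M}),\qquad G_M=\Gal(L_M/\Q),$$
and let $\Delta_M$ be the absolute value of the discriminant of $L_M$. When a root $\theta$ of a monic integral polynomial $f$ is adjoined to a number field, the relative different divides $f'(\theta)$. Applying this to $X^{4M}-1$ and then to $X^M-a$, we see that the different of $L_M$ divides $4aM^2$. So the primes $p\nmid 2aM$ are unramified, and
\begin{equation}\label{eq:size}
\Delta_M^{1/\sharp G_M}\leq4aM^2,\qquad \sharp G_M\leq\varphi(4M)M\leq2M^2.
\end{equation}

We write an element of $G_M$ as $\sigma=(u,t)$, where $u\in(\Z/4M\Z)^\times$ and $t\in\Z/M\Z$ are given by
$$\sigma(\zeta_{4M})=\zeta_{4M}^{\,u},\qquad \sigma(a^{1/M})=\zeta_M^{\,t}a^{1/M}.$$
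Not every pair need occur. The group law is
\begin{equation}\label{eq:law}
(u,t)(v,s)=(uv,\,t+us),\qquad (u,t)^{-1}=(u^{-1},-u^{-1}t).
\end{equation}
In imitation of (\ref{eq:DI}) we define
$$I(\sigma)=\gcd(u-1,t,M),\qquad D(\sigma)=\frac{u-1}{I(\sigma)}\in\Z/4\Z.$$
The second definition makes sense because $u$ is known modulo $4M$ and $I(\sigma)\mid M$. The conjugates of $(u,t)$ have the form $(u,\,vt+(1-u)s)$ with $v$ a unit, so $u$, $I$ and $D$ are class functions.

\begin{lem}\label{th:frob}
Let $p\nmid2aM$, and let $\sigma=(u,t)\in G_M$ be a Frobenius element of $p$. Then
$$u\equiv p\pmod{4M},\qquad I(\sigma)=\gcd(I_a(p),M).$$
In particular, if $I_a(p)\mid M$, then $D_a(p)\equiv D(\sigma)\pmod4$.
\end{lem}
\prf Let $\sigma$ belong to the prime ideal $\mathfrak P$ above $p$. Then
$$\zeta_{4M}^{\,u}\equiv\zeta_{4M}^{\,p},\qquad \zeta_M^{\,t}\equiv (a^{1/M})^{p-1}\pmod{\mathfrak P}.$$
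The $4M$-th roots of unity are distinct modulo $\mathfrak P$, so $u\equiv p\pmod{4M}$. For a common divisor $d$ of $p-1$ and $M$, we raise the second congruence to the power $M/d$ and find that
$$d\mid I_a(p)\iff a^{(p-1)/d}\equiv1\pmod p\iff\zeta_d^{\,t}=1\iff d\mid t.$$
Hence $\gcd(I_a(p),M)=\gcd(p-1,t,M)=I(\sigma)$. The last assertion follows from (\ref{eq:DI}). \eop

\medskip
We quote the Chebotarev density theorem in the following form.

\begin{thm}\label{th:cheb}
Let $L\neq\Q$ be a Galois extension of $\Q$ of degree $n$ and discriminant $\pm\Delta$, where $\Delta>0$. Let $C$ be a union of conjugacy classes of $\Gal(L/\Q)$, and write the number of unramified primes up to $x$ with Frobenius elements in $C$ as
$$\frac{\sharp C}{n}\li x+R(x;C).$$
The following hold with absolute implied constants and an absolute $c>0$.

\smallskip
\noindent{\rm(i)} If $\log x\geq10n\log^2\Delta$, then
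$$R(x;C)\ll x\exp\left(-\frac{c\log x}{\max(\log\Delta,\Delta^{1/n})}\right)+nx\exp\left(-c\sqrt{\frac{\log x}{n}}\right).$$
{\rm(ii)} If the zeta function of $L$ satisfies the Riemann Hypothesis, then for $x\geq2$,
$$R(x;C)\ll\sharp C\,\sqrt x\,\log(\Delta^{1/n}x).$$
\end{thm}
Part (i) is \cite[Theorem 1.3]{LO} summed over the classes in $C$, with Stark's bound \cite[Theorem 1.4]{LO} for the exceptional zero. Part (ii) is \cite[Th\'eor\`eme 4]{Se}.

\begin{cor}\label{th:cor}
Let $C$ be a union of conjugacy classes of $G_M$.

\smallskip
\noindent{\rm(i)} If $M\leq(\log x)^{1/7}$, then $R(x;C)\ll x/\log^2x$.

\smallskip
\noindent{\rm(ii)} Under GRH, if $M\leq x$, then $R(x;C)\ll\sharp C\,\sqrt x\log x$.
\end{cor}
\prf Insert (\ref{eq:size}) in Theorem \ref{th:cheb}. In case (i), each of $n$, $\log\Delta$ and $\Delta^{1/n}$ is at most $(\log x)^{3/10}$ for large $x$. \eop

\medskip
In the applications, the $O(\log x)$ primes dividing $2aM$ are absorbed in the error terms.

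\section{Proof of Theorem \ref{th:uncond}}
Let $M=2^k$ with $k\geq2$. The number $a$ has an odd prime factor, which is unramified in $\Q(\zeta_{4M})$. By Eisenstein's criterion at a prime ideal above it, $X^M-a$ is irreducible over that field. Thus $\sharp G_M=2M^2$, and all pairs $(u,t)$ occur.

Let $p$ have Frobenius element $\sigma=(u,t)$, and suppose that $2^j\,\|\,u-1$ with $1\leq j<k$. By Lemma \ref{th:frob} we have $2^j\,\|\,p-1$, and the largest power of $2$ dividing $I_a(p)$ is $I(\sigma)=\gcd(2^j,t)$. Therefore
$$\begin{array}{lclcl}
D_a(p)\equiv1\pmod2&\iff&I(\sigma)=2^j&\iff&t\equiv0\pmod{2^j},\\[1mm]
D_a(p)\equiv2\pmod4&\iff&I(\sigma)=2^{j-1}&\iff&t\equiv2^{j-1}\pmod{2^j}.
\end{array}$$
The condition $2^j\,\|\,u-1$ holds for a proportion $2^{-j}$ of the $u$, and either condition on $t$ for a proportion $2^{-j}$ of the $t$. Taking all $j$ together, each line defines a union of conjugacy classes whose proportion in $G_M$ is
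$$\sum_{1\leq j<k}4^{-j}=\frac13+O(M^{-2}).$$
We have left out only the elements with $u\equiv1\pmod M$, whose proportion is $2/M$. Consequently both $\sharp Q_a(x;2,1)$ and $\sharp Q_a(x;4,2)$ are
\begin{equation}\label{eq:third}
\frac13\li x+O\Bigl(\frac{\li x}{M}+\max_C|R(x;C)|+1\Bigr),
\end{equation}
where $C$ runs over the unions of conjugacy classes of $G_M$.

Take for $M$ the largest power of $2$ not exceeding $(\log x)^{1/7}$. By Corollary \ref{th:cor} (i), the error in (\ref{eq:third}) is $O(x/(\log x)^{8/7})$. This settles $l=2$. Subtracting both counts from $\pi(x)=\li x+O(x/\log^2x)$ settles $l=0$. \eop

\medskip
\rem Under GRH we may take the largest power of $2$ not exceeding $\log x$ and use Corollary \ref{th:cor} (ii). Then (\ref{eq:third}) gives
\begin{equation}\label{eq:sum}
\sharp Q_a(x;4,1)+\sharp Q_a(x;4,3)=\sharp Q_a(x;2,1)=\frac13\li x+O\left(\frac{x}{\log^2x}\right).
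\end{equation}

\section{Proof of Theorem \ref{th:cond}}
In view of (\ref{eq:sum}), it remains to compare the two odd classes. Part I reduces this to a comparison of the sets
$$C_l=\{\sigma\in G_M\ ;\ D(\sigma)=l\}\qquad(l=1,3)$$
for a single $M$. Part II shows that these sets have the same size.

\bigskip
\noindent{\bf Part I.}

\begin{prop}\label{th:tail}
Assume GRH. Let $y=\frac1{10}\log x$, and let $M$ be the least common multiple of the positive integers up to $y$. Then
$$\sharp\bigl\{p\leq x\ ;\ I_a(p)\nmid M\bigr\}\ll\frac{x\log\log x}{\log^2x}.$$
\end{prop}
\prf If $I_a(p)\nmid M$, then $I_a(p)$ is divisible by a prime power $r=q^e>y$. Following Hooley, we distinguish three ranges of $r$, separated by
$$z_1=\sqrt x/\log^3x\qquad\mbox{and}\qquad z_2=\sqrt x\log x.$$

\noindent{\bf 1$^\circ$ The range $y<r\leq z_1$.}
By Lemma \ref{th:frob}, the Frobenius elements of $p$ in $G_r$ satisfy $I(\sigma)=r$. This means $u\equiv1$ and $t\equiv0\pmod r$, which holds for at most four elements. Also $\sharp G_r\geq r(q-1)$, since the subfields $\Q(a^{1/r})$ and $\Q(\zeta_q)$ have the coprime degrees $r$ and $q-1$. By Corollary \ref{th:cor} (ii), each $r$ accounts for
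$$\ll\frac{\li x}{qr}+\sqrt x\log x$$
primes. For fixed $q$, the sum of $1/r$ over its powers $r>y$ is at most $2/\max(q,y)$. So the whole range contributes
$$\ll\Bigl(\sum_{q\leq y}\frac1{qy}+\sum_{q>y}\frac1{q^2}\Bigr)\li x+z_1\sqrt x\log x
\ll\frac{\log y}{y}\li x+\frac{x}{\log^2x}\ll\frac{x\log\log x}{\log^2x}.$$

\noindent{\bf 2$^\circ$ The range $z_1<r\leq z_2$.}
We use only $p\equiv1\pmod r$. By the Brun--Titchmarsh inequality \cite[Theorem 2]{MV}, there are at most $2x/(\varphi(r)\log(x/r))\ll x/(r\log x)$ such primes up to $x$. Mertens' formula $\sum_{r\leq z}(\log r)/r=\log z+O(1)$ remains true when $r$ runs over prime powers, as the higher powers give a convergent series. So this range contributes
$$\ll\frac{x}{\log x}\sum_{z_1<r\leq z_2}\frac1r
\leq\frac{x}{\log x}\cdot\frac{\log(z_2/z_1)+O(1)}{\log z_1}\ll\frac{x\log\log x}{\log^2x}.$$

\noindent{\bf 3$^\circ$ The range $r>z_2$.}
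Now $D_a(p)<\sqrt x/\log x$ by (\ref{eq:DI}), so $p$ divides
$$\prod_{1\leq d<\sqrt x/\log x}(a^d-1).$$
This positive integer is at most $a^{x/\log^2x}$, and so it has $O(x/\log^2x)$ prime factors. \eop

\medskip
For this $M$ the prime number theorem gives $\log M\sim y$. Thus for large $x$ the number $M$ is even, $M\leq x^{1/8}$ and $\sharp G_M\leq2x^{1/4}$. Corollary \ref{th:cor} (ii) gives $R(x;C_l)\ll x^{3/4}\log x$. With Lemma \ref{th:frob} and Proposition \ref{th:tail} we obtain
\begin{equation}\label{eq:reduce}
\sharp Q_a(x;4,l)=\frac{\sharp C_l}{\sharp G_M}\li x+O\left(\frac{x\log\log x}{\log^2x}\right)\qquad(l=1,3).
\end{equation}

\bigskip
\noindent{\bf Part II.}

\begin{prop}\label{th:sym}
If $a$ is odd and $M$ is even, then $\sharp C_1=\sharp C_3$.
\end{prop}
\prf It suffices to find a permutation of $G_M$ which maps $C_1$ into $C_3$ and $C_3$ into $C_1$. We define it separately on the elements $\sigma=(u,t)$ with $u\equiv1$ and with $u\equiv3\pmod4$.

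\medskip
\noindent{\bf Case 1.} For $u\equiv1\pmod4$ we use $\sigma\mapsto\sigma^{-1}$. By (\ref{eq:law}), inversion multiplies both $u-1$ and $t$ by the unit $-u^{-1}$. Hence
$$I(\sigma^{-1})=I(\sigma),\qquad D(\sigma^{-1})=-u^{-1}D(\sigma)=-D(\sigma).$$

\noindent{\bf Case 2.} For $u\equiv3\pmod4$ we use a translation. Let $m$ be the odd part of $M$, and consider the subfield
$$F=\Q(\zeta_{4m},a^{1/(2m)})=\Q(\zeta_{4m},\sqrt a,a^{1/m})$$
of $L_M$. As $a$ is odd, the fields $\Q(\sqrt2)$ and $\Q(\sqrt{2a})$ have conductors divisible by $8$, so neither lies in $\Q(\zeta_{4m})$. Hence $\sqrt2\notin\Q(\zeta_{4m},\sqrt a)$. The degree of $F$ over this last field divides the odd number $m$, and so $\sqrt2\notin F$. On the other hand $\sqrt2\in\Q(\zeta_8)\subset L_M$. Therefore some $\tau=(v,s)\in G_M$ is the identity on $F$ and moves $\zeta_8$. In coordinates,
$$v\equiv1+4m\pmod{8m},\qquad s\equiv0\pmod{2m}.$$

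By (\ref{eq:law}), the map $\sigma\mapsto\sigma\tau$ replaces $u$ by $u+4m$ modulo $8m$ and leaves $t$ unchanged modulo $2m$. In particular it permutes the elements with $u\equiv3\pmod4$. For these we have $2\,\|\,u-1$, so that
$$I(\sigma)=\gcd(u-1,t,2m)=I(\sigma\tau).$$
If $D(\sigma)$ is odd, then $I(\sigma)$ is even, so $2m/I(\sigma)$ is an odd integer. Thus, in $\Z/4\Z$,
$$D(\sigma\tau)=D(\sigma)+\frac{4m}{I(\sigma)}=D(\sigma)+2.$$
In both cases the values $1$ and $3$ are exchanged. \eop

\medskip
By (\ref{eq:reduce}) and Proposition \ref{th:sym},
$$\sharp Q_a(x;4,1)-\sharp Q_a(x;4,3)\ll\frac{x\log\log x}{\log^2x}.$$
Together with (\ref{eq:sum}), this proves Theorem \ref{th:cond}. \eop

\medskip
\rem The theorem also holds for even square free $a$ with a prime factor $q\equiv1\pmod4$. In Case 2, let $m$ be the largest odd divisor of $M$ prime to $q$. Then $\sqrt{2a}\notin\Q(\zeta_{4m})$, because $q$ is unramified in that field. Moreover $I(\sigma)$ is $\gcd(u-1,t,2m)$ times a power of $q$, so this gcd can replace $I(\sigma)$ in computing $D(\sigma)$ modulo $4$. The rest of the proof is unchanged. For the remaining square free $a\geq3$, the two densities are different under GRH \cite[Corollary 1]{Mo1}.

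\section{Numerical Examples}
The following examples are not needed for the proofs. Take $M=6$, so that $u$ is a unit modulo $24$ and $t$ is a residue modulo $6$. Then $D(\sigma)$ is odd exactly when $u\equiv3\pmod4$ and $t$ is even.

\begin{center}
{\small{\bf Table 5.1.} The odd values of $D(u,t)$ for $M=6$}
\nopagebreak

\smallskip
\begin{tabular}{|c||c|c|c|c|}\hline
      & $u=7$ & $u=19$ & $u=11$ & $u=23$\\ \hline
$t=0$ & 1 & 3 & 1 & 3\\
$t=2$ & 3 & 1 & 1 & 3\\
$t=4$ & 3 & 1 & 1 & 3\\ \hline
\end{tabular}
\end{center}

For $a=5$ all $48$ pairs belong to $G_6$. Translation by $\tau=(13,0)$ exchanges the first two columns and also the last two, and $\sharp C_1=\sharp C_3=6$.

For $a=6$ we have $\sqrt6\in\Q(\zeta_{24})$, and $G_6$ consists of the $24$ pairs in which $t$ is even if and only if $u\equiv\pm1,\pm5\pmod{24}$. There is no $\tau$, and only the columns $u=19$ and $u=23$ remain. Hence $\sharp C_1=2$ and $\sharp C_3=4$. This small group already shows the bias towards $l=3$ seen in \cite[Table 5.4]{CM}, where the frequencies of $l=1$ and $l=3$ up to $10^7$ are about $0.132$ and $0.201$.

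\end{document}
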